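\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[vmargin=1in,hmargin=1.4in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\demph}{\textbf}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Mnd}{\mathsf{Mnd}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\cf}{cf}

\title{Which monads have transformers?}
\author{Claude}
\date{Autonomous unpublished manuscript}

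\begin{document}

\maketitle

\begin{abstract}
A conservative transformer for a monad $L$ on $\Set$ sends each consistent monad $M$ to a monad containing both $L$ and $M$, and sends the identity monad to $L$. It is covariant if it is functorial in $M$. We show that every consistent monad has a conservative transformer, and that it has a covariant one exactly when its free algebras satisfy a form of Fodor's lemma. This condition holds for monads with rank and for the powerset, ultrafilter and filter monads. For the continuation monad it is equivalent to a weak diamond principle, so the existence of such transformers for all consistent monads is independent of the usual axioms of set theory. We also prove that no method of combining monads is both conservative and functorial in the two arguments.
\end{abstract}

\section*{Introduction}

The problem of adding the computational effects of a monad $L$ to an arbitrary monad $M$ has familiar solutions for a few choices of $L$. For exceptions one takes $X\mapsto M(X+E)$, and for state one takes $X\mapsto M(X\times S)^S$. Such constructions were introduced by Moggi~\cite{Moggi} and are known as monad transformers~\cite{LHJ}. These two are functorial in $M$, or \emph{covariant} in the terminology of Jaskelioff and Moggi~\cite{JM}. Does every monad have a transformer? This question has been raised by Pudl\'ak~\cite{Pudlak} and Winitzki~\cite{Winitzki}, among others. The standard test case for covariance is the continuation monad $K_BX=B^{B^X}$. Its usual transformer $M\mapsto K_{MB}$ uses $M$ with both variances, and the difficulty in making it a functor was already noted by Moggi~\cite[Rem.~4.1.11]{Moggi}.

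In this paper we settle the question for monads on $\Set$. We ask that transformers be \emph{conservative}: the result should contain both $L$ and $M$ whenever these are consistent, that is, have injective units. Our results concern existence in $\Set$, and we make no claim about definability in a programming language. The two general constructions available so far give the following.
\begin{itemize}
\item The coproduct $L+M$ exists when both monads have rank, by work of Kelly~\cite{Kelly}. It was used to combine effects by L\"uth and Ghani~\cite{LG} and by Hyland, Plotkin and Power~\cite{HPP}. Ad\'amek, Bowler, Levy and Milius~\cite{ABLM} proved that it is conservative whenever it exists. They also proved that the only consistent monads having a coproduct with every monad are the exception monads, possibly modified at the empty set.
\item The tensor product of a continuation monad with any monad with rank exists, as shown by Hyland, Levy, Plotkin and Power~\cite{HLPP}. Goncharov and Schr\"oder~\cite{GS} removed the rank hypothesis, and treated the powerset monad as well. This gives covariant transformers, but they are not conservative, since the tensor product identifies each constant of one factor with each constant of the other. Moreover, tensor products can fail to exist even when one factor is the finite powerset monad~\cite{BGLS}.
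\end{itemize}
To our knowledge, it was not known whether any two consistent monads have a common extension at all.

The obstacle is size: a set with both an $L$-algebra and an $M$-algebra structure can be arbitrarily large and still be generated by a few elements. We avoid it by selecting a family of such bialgebras in which this does not happen, and taking the part of its codensity monad generated by $L$ and $M$.

Section~\ref{sec:general} sets up the general tools. These include a form of the weak diamond of Devlin and Shelah~\cite{DS} that is valid in the algebras of any monad, and the notion of a \emph{Fodor monad}. In Section~\ref{sec:construct} we build the bialgebras by applying the Cantor--Bernstein theorem to an alternating tower of free algebras, and obtain the existence results. Section~\ref{sec:obstruct} proves the converse, using a monad constructed from a class of ordinals. Section~\ref{sec:cont} identifies the Fodor condition for continuation monads with a combinatorial principle (W). Together, these give the following result.

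\begin{theorem*}
Let $L$ be a consistent monad on $\Set$.
\begin{enumerate}[(i)]
\item For every consistent monad $M$, there is a monad into which both $L$ and $M$ embed.
\item $L$ has a conservative covariant transformer iff it is a Fodor monad. This is the case if $L$ has rank or is a submonad of the filter monad.
\item Every consistent monad has a conservative covariant transformer iff $K_2$ does, iff \textup{(W)} holds. This is true in the constructible universe, and false if $2^\mu=2^{\mu^+}$ for arbitrarily large cardinals $\mu$.
\item The common extension in \textup{(i)} cannot be chosen functorially in the pair $(L,M)$, with natural embeddings.
\end{enumerate}
\end{theorem*}

\section{Monads and generation}\label{sec:general}

This section fixes our terminology, explains how a family of algebras gives a monad, and proves the combinatorial lemmas with which we will bound the sizes of subalgebras.

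To be able to speak of functors on the category of all monads, we work in ZFC with a fixed inaccessible cardinal $\Omega$, and let $\Set$ be the category of sets in the universe $V_\Omega$. A set is \demph{small} if it has fewer than $\Omega$ elements, and we silently replace small sets by copies in $V_\Omega$. Ordinals, cardinals and algebras are small unless we say otherwise. We use the standard properties of closed unbounded (club) and stationary subsets of a regular uncountable cardinal $\nu$~\cite[Ch.~8]{Jech}. In particular, a union of fewer than $\nu$ nonstationary sets is nonstationary, and Fodor's lemma says that a function $r$ with $r(\delta)<\delta$ on a stationary set is constant on a stationary subset. We write $f[U]$ for the image of $U$ under $f$.

Let $\Mnd$ be the category of monads on $\Set$ and monad maps. Its initial object is the identity monad $\Id$. A monad map is \demph{injective} if its components are. A monad is \demph{consistent} if its unit $\eta$ is injective, or equivalently if it has an algebra with at least two elements. It then has arbitrarily large algebras. Every monad on $\Set$ preserves injections~\cite[\S IV]{ABLM}.

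\begin{definition}
A \demph{covariant transformer} is a functor $T\colon\Mnd\to\Mnd$ with a natural family of monad maps $\ell_M\colon M\to TM$. It is a transformer \demph{for $L$} if $T(\Id)\cong L$. In that case the unique map $\Id\to M$ induces a natural map $j_M\colon L\to TM$. The transformer is \demph{conservative} if $\ell_M$ and $j_M$ are injective for every consistent $M$.
\end{definition}

Let $A$ be an $M$-algebra. A function $d\colon X\to A$ extends to a homomorphism $d^\sharp\colon MX\to A$, so each $t\in MX$ gives an operation $t_A\colon A^X\to A$, namely $t_A(d)=d^\sharp(t)$. The subalgebras of $A$ are the subsets closed under these operations. We write $\gen{E}$ for the subalgebra generated by $E$. It is the image of $ME$, so $|\gen E|\le|M\lambda|$ when $|E|\le\lambda$.

The assignment $t\mapsto t_A$ is a monad map from $M$ to the continuation monad $K_A$, and this gives a bijection between $M$-algebra structures on $A$ and monad maps $M\to K_A$~\cite{Kelly}. (This is the universal property of $K_A$ as the codensity monad of the object $A$; see~\cite[Thm.~5]{Street} and~\cite[\S1]{Dona}.) In particular, $A$ is a $K_A$-algebra. The free algebra $K_AX$ is a power of it, with pointwise operations.

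\subsection{Monads from families of algebras}

Let $\Sigma$ be a possibly large set of operation symbols, each of small arity, and let $\cZ$ be a possibly large family of $\Sigma$-algebras. The formula for the codensity monad of the family of underlying sets is
\[
C_\cZ X=\prod_{Z\in\cZ}Z^{Z^X}.
\]
This is a $\Sigma$-algebra under the pointwise operations, though usually not a small one. Each $x\in X$ gives a \demph{projection} in $C_\cZ X$, whose components are $v\mapsto v(x)$. Let $N_\cZ X$ be the subalgebra generated by the projections.

\begin{definition}
The family $\cZ$ is \demph{bounded} if, for each $X\in\Set$, the pairs $(\gen{v[X]},v)$, with $Z\in\cZ$ and $v\colon X\to Z$, fall into a small set of isomorphism classes.
\end{definition}

The next lemma is a form of the standard passage from equational classes to monads~\cite{Linton}.

\begin{lemma}\label{lem:family}
If $\cZ$ is bounded, then $N_\cZ$ is a monad on $\Set$, and taking components gives monad maps $N_\cZ\to K_Z$. If $\Sigma$ includes the operations of a monad $M$, and these make every $Z\in\cZ$ an $M$-algebra, then $t\mapsto(t_Z)_Z$ is a monad map $M\to N_\cZ$. It is injective provided that free $M$-algebras on arbitrarily large sets occur as quotients of members of $\cZ$.
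\end{lemma}
\begin{proof}
Take $v\colon X\to Z$, $v'\colon X\to Z'$ and an isomorphism $\varphi\colon\gen{v[X]}\to\gen{v'[X]}$ with $\varphi v=v'$. The elements $t\in C_\cZ X$ such that $t_Z(v)\in\gen{v[X]}$ and $t_{Z'}(v')=\varphi(t_Z(v))$ form a subalgebra containing the projections. An element of $N_\cZ X$ is therefore determined by its values on a small set of representative pairs, so $N_\cZ X$ is small.

Given $f\colon X\to N_\cZ Y$, the Kleisli extensions in the monads $K_Z$ define a function $C_\cZ X\to C_\cZ Y$, sending $t$ to the element with components
\[
v\longmapsto t_Z\bigl(x\mapsto f(x)_Z(v)\bigr).
\]
This is a $\Sigma$-homomorphism taking the projection at $x$ to $f(x)$, so it maps $N_\cZ X$ into $N_\cZ Y$. The monad laws are inherited from the monads $K_Z$.

For $t\in MX$, the element $(t_Z)_Z$ is the result of applying the symbol $t$ to the projections, so it lies in $N_\cZ X$. We obtain a monad map because each $M\to K_Z$ is one. Finally, suppose that $t,t'\in MX$ induce the same operation on every $Z$. They then do so on some quotient $MY$ for which there is an injection $i\colon X\to Y$. Evaluating at $\eta i$ gives $Mi(t)=Mi(t')$, and hence $t=t'$.
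\end{proof}

An \demph{$(L,M)$-bialgebra} is a set with an $L$-algebra structure and an $M$-algebra structure, not required to be compatible. We regard it as a $\Sigma$-algebra, where $\Sigma$ consists of the operations of $L$ and those of $M$. A given set carries only a small set of bialgebra structures. Hence a family of bialgebras is bounded as soon as, for each sufficiently large $\lambda$, one cardinal bounds the sizes of all $\lambda$-generated sub-bialgebras of its members.

\subsection{Coded sets}

In this subsection $A$ is a nonempty algebra for some signature, and $\lambda$ is an infinite cardinal.

\begin{definition}
A subset of $A$ is \demph{$\lambda$-covered} if it is contained in $\gen Q$ for some $Q\subseteq A$ with $|Q|\le\lambda$. A subset $S$ of an ordinal $\rho$ is \demph{$\lambda$-coded in $A$} if, for every $d\colon\rho\to A$, there are $Q\subseteq A$ and $\cD\subseteq A^\rho$, each of size at most $\lambda$, such that
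\[
d(\delta)\in\bigl\langle Q\cup\{b(\alpha): b\in\cD,\ \alpha<\delta\}\bigr\rangle
\qquad\text{for all }\delta\in S.
\]
\end{definition}

A countable union of $\lambda$-coded subsets of $\rho$ is $\lambda$-coded, and a $\lambda$-coded set remains so if operations are added to $A$. The proof of the first part of the next lemma adapts the iteration used by Devlin and Shelah~\cite{DS}.

\begin{lemma}\label{lem:coded}
\begin{enumerate}[(i)]
\item[]
\item If $\rho$ itself is $\lambda$-coded in $A$, then every subset of $A$ of size at most $|\rho|$ is $\lambda$-covered.
\item Let $\nu$ be regular and uncountable. If every subset of $A$ of size less than $\nu$ is $\lambda$-covered, then every nonstationary subset of $\nu$ is $\lambda$-coded in $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take $d\colon\rho\to A$. Apply the definition to $d$, then to each of the resulting functions, and so on for $\omega$ steps. Taking unions gives $Q\subseteq A$ and $\cD\subseteq A^\rho$ of size at most $\lambda$, with $d\in\cD$, such that
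\[
c(\delta)\in\bigl\langle Q\cup\{b(\alpha): b\in\cD,\ \alpha<\delta\}\bigr\rangle
\qquad\text{for all }c\in\cD\text{ and }\delta<\rho.
\]
By induction on $\delta$, all the values $c(\delta)$ lie in $\gen Q$. So the image of $d$ is $\lambda$-covered.

For (ii), let $S\subseteq\nu$ be disjoint from a club $C$, and take $d\colon\nu\to A$. Choose $Q$ of size at most $\lambda$ with $d(\delta)\in\gen Q$ for all $\delta<\min C$. For $\gamma\in C$, with next element $\gamma'\in C$, choose elements $b_\xi(\gamma)$, for $\xi<\lambda$, that generate a subalgebra containing $d(\delta)$ whenever $\gamma<\delta<\gamma'$. Define the functions $b_\xi$ arbitrarily outside $C$. As $C$ is closed, every $\delta\in S$ lies below $\min C$ or strictly between two consecutive elements of $C$. Thus $Q$ and $\{b_\xi:\xi<\lambda\}$ are as required.
\end{proof}

\begin{proposition}\label{prop:diamond}
Let $M$ be a monad and $A$ an $M$-algebra with $|A|>|M\lambda|$. There is a regular cardinal $\nu$, with $\lambda<\nu\le|M\lambda|^+$, such that every subset of $\nu$ that is $\lambda$-coded in $A$ has stationary complement.
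\end{proposition}
\begin{proof}
No subset of $A$ of size $|M\lambda|^+$ is $\lambda$-covered. Let $\nu$ be the least size of a subset $E$ that is not $\lambda$-covered, so that $\lambda<\nu\le|M\lambda|^+$. If $\nu$ were singular, then $E$ would be a union of $\cf\nu$ many $\lambda$-covered sets, and so would lie in $\gen{E'}$ for some $E'$ of size at most $\lambda\cdot\cf\nu<\nu$. Since $E'$ is $\lambda$-covered, $E$ would be too. Hence $\nu$ is regular.

If a $\lambda$-coded subset of $\nu$ had nonstationary complement, then $\nu$ would be $\lambda$-coded by Lemma~\ref{lem:coded}(ii). Then $E$ would be $\lambda$-covered by Lemma~\ref{lem:coded}(i), a contradiction.
\end{proof}

\subsection{Fodor monads}

\begin{definition}\label{def:fodor}
Let $L$ be a consistent monad and $\nu$ a regular uncountable cardinal. We say that $L$ \demph{anticipates} $S\subseteq\nu$ if there is a family $(y_\alpha)_{\alpha<\nu}$ in the free algebra $L\nu$ such that
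\[
\eta(\delta)\in\gen{y_\alpha:\alpha<\delta}\qquad\text{for all }\delta\in S.
\]
We call $L$ a \demph{Fodor monad} if, for all sufficiently large regular $\nu$, it anticipates no stationary subset of $\nu$.
\end{definition}

\begin{examples}\label{ex:fodor}
\begin{enumerate}[(i)]
\item[]
\item Suppose that $L$ is consistent and that, in its free algebras, $\eta(x)\in\gen E$ implies $\eta(x)\in E$. If $L$ anticipates $S$, then for each $\delta\in S$ there is $r(\delta)<\delta$ with $y_{r(\delta)}=\eta(\delta)$. The function $r$ is injective, so $S$ is nonstationary by Fodor's lemma. Thus $L$ is a Fodor monad.

\item The filter monad, with improper filters allowed, has the property in (i). Let $E$ be a set of filters on $X$. An element of $\gen E$ has the form
\[
\bigl\{U\subseteq X:\{F\in E:U\in F\}\in\mathfrak F\bigr\}
\]
for a filter $\mathfrak F$ on $E$. If it is $\eta(x)$, then it contains $\{x\}$ but not $\varnothing$. Some $F\in E$ must then contain $\{x\}$ but not $\varnothing$, and so $F=\eta(x)$. The property passes to submonads, which include the powerset and ultrafilter monads.

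\item Every consistent monad $L$ with rank is a Fodor monad. There is a cardinal $\kappa$ such that each element of $L\nu$ lies in $\gen{\eta[U]}$ for some $U\subseteq\nu$ of size less than $\kappa$. If $\nu>\kappa$ is regular and uncountable, and $(y_\alpha)_{\alpha<\nu}$ is any family in $L\nu$, there is therefore a club of $\delta$ for which $\gen{y_\alpha:\alpha<\delta}\subseteq\gen{\eta(\alpha):\alpha<\delta}$. The latter subalgebra does not contain $\eta(\delta)$, because two functions from $\nu$ to a nontrivial algebra can agree below $\delta$ and differ at $\delta$.
\end{enumerate}
\end{examples}

Parameters can be absorbed into the family in Definition~\ref{def:fodor}, and its indices can be shifted upwards.

\begin{lemma}\label{lem:shift}
Let $\nu$ be regular and uncountable, $S\subseteq\nu$ and $\sigma<\nu$. Suppose that $Q\subseteq L\nu$ has size less than $\nu$, and that $(y_\alpha)_{\alpha<\nu}$ is a family in $L\nu$ with $\eta(\delta)\in\gen{Q\cup\{y_\alpha:\alpha<\delta\}}$ for all $\delta\in S$. Then there is a family $(y'_\alpha)_{\sigma\le\alpha<\nu}$ in $L\nu$ with $\eta(\delta)\in\gen{y'_\alpha:\sigma\le\alpha<\delta}$ for all sufficiently large $\delta\in S$.
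\end{lemma}
\begin{proof}
Let $\tau$ be the ordinal sum $\sigma+|Q|$. List $Q$ as $(y'_\alpha)_{\sigma\le\alpha<\tau}$, and put $y'_{\tau+\alpha}=y_\alpha$. The ordinal $\tau\cdot\omega$ is less than $\nu$, and $\tau+\delta=\delta$ for all $\delta\ge\tau\cdot\omega$. The conclusion holds for all such $\delta\in S$.
\end{proof}

\section{Constructing transformers}\label{sec:construct}

We now construct large bialgebras in which the growth of subalgebras can be controlled. The same construction gives both common extensions and covariant transformers. Throughout, $L$ is a consistent monad.

\subsection{The alternating tower}

Let $G$ be a consistent monad and $Y$ a pointed set. Define
\[
X_0=GY,\qquad
X_{n+1}=\begin{cases}LX_n&\text{if $n$ is even,}\\ GX_n&\text{if $n$ is odd.}\end{cases}
\]
The units give injections $e_n\colon X_n\to X_{n+1}$, and the base point of $Y$ gives an element $*\in X_0$. Consider the $G$-algebra and the $L$-algebra
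\[
Z=\prod_{n\text{ even}}X_n,\qquad Z'=\prod_{n\text{ odd}}X_n,
\]
and the injections $f\colon Z\to Z'$ and $g\colon Z'\to Z$ given by
\[
f(z_0,z_2,\dots)=(e_0z_0,e_2z_2,\dots),\qquad
g(w_1,w_3,\dots)=(*,e_1w_1,e_3w_3,\dots).
\]
The usual proof of the Cantor--Bernstein theorem gives a bijection $h\colon Z\to Z'$ such that
\begin{equation}\label{eq:CB}
h(z)=f(z)\quad\text{or}\quad g(h(z))=z,\qquad\text{for each }z\in Z.
\end{equation}
Transporting the $L$-algebra structure of $Z'$ along $h$ makes $Z$ an $(L,G)$-bialgebra, which we denote by $Z(G,Y)$.

Now let $M\to G$ be a monad map. Every $G$-algebra is then an $M$-algebra, so $Z(G,Y)$ is an $(L,M)$-bialgebra. For an infinite cardinal $\kappa$, put
\[
\kappa_0=\kappa,\qquad \kappa_{k+1}=|L\kappa_k|+|M\kappa_k|,\qquad
\Gamma(\kappa)=\Bigl(\sup_{k<\omega}\kappa_k\Bigr)^{\aleph_0}.
\]
The function $\Gamma$ is monotone. It depends on $L$ and $M$, but not on $G$ or $Y$.

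\begin{proposition}\label{prop:tower}
Let $\lambda$ be infinite, and let $E\subseteq Z(G,Y)$ have size at most $\lambda$. There are an ordinal $\rho$ and a partition of $\rho$ into sets $(S_n)_{n<\omega}$ with the following properties.
\begin{enumerate}[(i)]
\item The $(L,M)$-sub-bialgebra generated by $E$ has size at most $\Gamma(\lambda+|\rho|)$.
\item Let $n<\omega$ and $\nu\le\rho$. Let $B$ be a nonempty $L$-algebra if $n$ is even, and a nonempty $G$-algebra if $n$ is odd. For every $d\colon\nu\to B$ there are $Q\subseteq B$, of size at most $\lambda$, and $b\colon\nu\to B$ such that
\[
d(\delta)\in\gen{Q\cup\{b(\alpha):\alpha<\delta\}}\qquad\text{for all }\delta\in S_n\cap\nu.
\]
Here generation is with respect to $L$ if $n$ is even, and with respect to $M$ if $n$ is odd.
\end{enumerate}
\end{proposition}
\begin{proof}
In this proof, a subalgebra of $X_n$ means an $M$-subalgebra for even $n$, and an $L$-subalgebra for odd $n$. Let $P_n\subseteq X_n$ be the projection of $E$ for even $n$, with $*$ added when $n=0$. Let $P_n$ be empty for odd $n$.

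We choose numbers $n_\delta$ and elements $x_\delta\in X_{n_\delta}$ by transfinite recursion. Given the choices before stage $\delta$, define subalgebras of the $X_n$ by recursion on $n$:
\begin{equation}\label{eq:D}
D^\delta_n=\bigl\langle P_n\cup e_{n-1}[D^\delta_{n-1}]\cup\{x_\alpha:\alpha<\delta,\ n_\alpha=n\}\bigr\rangle,
\end{equation}
omitting the middle term when $n=0$. If there are $n$ and $x\in X_n\setminus D^\delta_n$ with $e_n(x)\in D^\delta_{n+1}$, let $(n_\delta,x_\delta)$ be such a pair. Otherwise stop. The sets $D^\delta_n$ increase with $\delta$ and the chosen pairs are distinct, so the recursion stops at some small ordinal $\rho$. Put $S_n=\{\delta<\rho:n_\delta=n\}$ and $D_n=D_n^\rho$.

For (i), note that $x\in D_n$ iff $e_n(x)\in D_{n+1}$, and that $*\in D_0$. Let $D\subseteq Z$ and $D'\subseteq Z'$ be the products of the $D_n$ over even and odd $n$, respectively. Then $f^{-1}[D']=D$ and $g^{-1}[D]=D'$, so $h^{-1}[D']=D$ by~\eqref{eq:CB}. As $D$ is an $M$-subalgebra of $Z$ and $D'$ is an $L$-subalgebra of $Z'$, it follows that $D$ is a sub-bialgebra. It contains $E$. With $\kappa=\lambda+|\rho|$, induction using~\eqref{eq:D} gives $|D_n|\le\kappa_{n+1}$, so $|D|\le\Gamma(\kappa)$.

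For (ii), fix $q\in B$. Define $v\colon X_n\to B$ by $v(x_\delta)=d(\delta)$ for $\delta\in S_n\cap\nu$, and $v(x)=q$ for all other $x$. It extends to $v^\sharp\colon X_{n+1}\to B$, with $v^\sharp e_n=v$. For even $n$ this is an $L$-homomorphism. For odd $n$ it is a $G$-homomorphism, and hence an $M$-homomorphism. Set
\[
Q=\{q\}\cup v^\sharp[P_{n+1}],\qquad
b(\alpha)=\begin{cases}d(\alpha)&\text{if }\alpha\in S_n,\\ v^\sharp(x_\alpha)&\text{if }\alpha\in S_{n+1},\\ q&\text{otherwise.}\end{cases}
\]
Let $\delta\in S_n\cap\nu$. If $\alpha\in S_n$ and $\alpha\ge\delta$, then $x_\alpha\notin D^\alpha_n$, so $x_\alpha\notin D_n^\delta$. Therefore $v[D_n^\delta]\subseteq\{q\}\cup d[S_n\cap\delta]$. It follows that $v^\sharp$ maps all the generators of $D^\delta_{n+1}$ listed in~\eqref{eq:D} into $Q\cup\{b(\alpha):\alpha<\delta\}$. Since $e_n(x_\delta)\in D^\delta_{n+1}$ and $v^\sharp(e_n(x_\delta))=d(\delta)$, the claim follows.
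\end{proof}

To show that a family of these bialgebras is bounded, it thus suffices to bound $\rho$ in terms of $\lambda$, $L$ and $M$.

\subsection{Common extensions}

\begin{theorem}\label{thm:joint}
For any consistent monads $L$ and $M$, there are a monad $N$ and injective monad maps $L\to N$ and $M\to N$.
\end{theorem}
\begin{proof}
Take $G=M$, and let $\cZ$ be the family of the bialgebras $Z(M,Y)$ for all pointed sets $Y$. As an $M$-algebra, $Z(M,Y)$ has the quotient $MY$, and as an $L$-algebra it has the quotient $L(MY)$. By Lemma~\ref{lem:family}, it is enough to prove that $\cZ$ is bounded.

Choose an infinite $\theta\ge|L2|+|M2|$. The powers $(L2)^\theta$ and $(M2)^\theta$ both have size $2^\theta$, so there is an $(L,M)$-bialgebra $C$ of that size. Let $\lambda$ be infinite and put $\chi=|C|^{|C|^\lambda}$. Any $\lambda$ elements of a power $C^I$ determine a function $I\to C^\lambda$. The functions $I\to C$ that factor through it form a sub-bialgebra containing those elements. Hence $\lambda$-covered subsets of $C^I$ have size at most $\chi$.

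Apply Proposition~\ref{prop:tower} to a subset of $Z(M,Y)$ of size at most $\lambda$. Put $\nu=\chi^+$, and suppose that $\rho\ge\nu$. By part (ii), each $S_n\cap\nu$ is $\lambda$-coded in the bialgebra $C^\nu$, and hence so is $\nu$. By Lemma~\ref{lem:coded}(i), $C^\nu$ has a $\lambda$-covered subset of size $\nu$, which is impossible. Thus $|\rho|\le\chi$, and the generated sub-bialgebra has size at most $\Gamma(\chi)$.
\end{proof}

Choosing such an $N$ for each consistent $M$, with $N=L$ for $M=\Id$, gives a conservative transformer for $L$ in the sense in which no functoriality is required.

\subsection{Covariant transformers}

The set $Z(M,Y)$ changes with $M$, which prevents the last construction from being a functor. We therefore build the tower from a continuation monad instead.

For a monad $M$, let $\cZ_M$ be the following family, indexed by the $M$-algebras $A$ with at least two elements. The member at $A$ is $Z(K_A,1)$, made into an $(L,M)$-bialgebra by the monad map $M\to K_A$. Its underlying set and its $L$-algebra structure depend only on the set $A$. When $\cZ_M$ is bounded, we put
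\[
T_LM=N_{\cZ_M}.
\]
If $M$ is inconsistent, then $\cZ_M$ is empty, and so is bounded.

\begin{proposition}\label{prop:bounded}
The family $\cZ_M$ is bounded if $L$ is a Fodor monad, or if $M$ is finitary.
\end{proposition}
\begin{proof}
We may assume that $M$ is consistent. The size of $Z(K_A,1)$ depends only on $|A|$. Thus, for a given $\lambda$, we may disregard all $A$ below any size that is fixed in terms of $\lambda$, $L$ and $M$. For the remaining $A$, we apply Proposition~\ref{prop:tower} to a subset of $Z(K_A,1)$ of size at most $\lambda$, and bound $\rho$.

Suppose first that $L$ is a Fodor monad. Let $\lambda$ be infinite and so large that $L$ anticipates no stationary subset of a regular cardinal above $\lambda$. Let $|A|>|M\lambda|$, and take $\nu$ from Proposition~\ref{prop:diamond} for the $M$-algebra $A$. Suppose that $\rho\ge\nu$. Since $A$ is a $K_A$-algebra, Proposition~\ref{prop:tower}(ii) shows that $S_n\cap\nu$ is $\lambda$-coded in the $M$-algebra $A$ for every odd $n$. The union of these sets has stationary complement, so $S_n\cap\nu$ is stationary for some even $n$. For this $n$, apply Proposition~\ref{prop:tower}(ii) with $B=L\nu$ and $d=\eta$. By Lemma~\ref{lem:shift} with $\sigma=0$, the monad $L$ anticipates a final segment of $S_n\cap\nu$. This contradicts the choice of $\lambda$. Hence $\rho<\nu\le|M\lambda|^+$.

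Now suppose that $M$ is finitary, and let $\lambda\ge|M\omega|$. An $M$-algebra with $\mu\ge\lambda$ generators then has size at most $\mu$. Fix an $L$-algebra $B$ with $|B|>|L\lambda|$, and take $\nu$ from Proposition~\ref{prop:diamond} for $L$ and $B$. This $\nu$ does not depend on $A$. Let $|A|\ge\nu$, and suppose that $\rho\ge\nu$. For even $n$ the sets $S_n\cap\nu$ are $\lambda$-coded in $B$, so $S_n\cap\nu$ is stationary for some odd $n$. For this $n$, apply Proposition~\ref{prop:tower}(ii) to an injection $d\colon\nu\to A$, obtaining $Q$ and $b$. As $M$ is finitary, for each limit ordinal $\delta\in S_n\cap\nu$ there is $\gamma<\delta$ with
\[
d(\delta)\in\gen{Q\cup\{b(\alpha):\alpha<\gamma\}}.
\]
By Fodor's lemma, one $\gamma$ works for $\nu$ many $\delta$. But this subalgebra has size at most $\lambda+|\gamma|<\nu$, contradicting the injectivity of $d$. Hence $\rho<\nu$.
\end{proof}

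\begin{theorem}\label{thm:exist}
If $L$ is a Fodor monad, then $T_L$ is a conservative covariant transformer for $L$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:bounded} and Lemma~\ref{lem:family} give a monad $T_LM$ for each $M$, together with monad maps $\ell_M\colon M\to T_LM$ and $j_M\colon L\to T_LM$.

Let $\varphi\colon M\to M'$ be a monad map. An $M'$-algebra $A$ restricts to an $M$-algebra $\varphi^*A$. The member of $\cZ_M$ at $\varphi^*A$ is exactly the restriction along $\varphi$ of the member of $\cZ_{M'}$ at $A$. We can therefore define
\[
r_\varphi\colon C_{\cZ_M}X\to C_{\cZ_{M'}}X,\qquad r_\varphi(t)_A=t_{\varphi^*A}.
\]
These functions preserve projections, Kleisli extensions and the operations of $L$. They carry each operation $s$ of $M$ to the operation $\varphi(s)$ of $M'$. Hence they restrict to a monad map $T_L\varphi\colon T_LM\to T_LM'$. The formula for $r_\varphi$ shows that $T_L$ is a functor, and that $\ell$ and $j$ are natural.

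Let $M$ be consistent, and take $A=MY$ with $|Y|\ge2$. As an $M$-algebra, $Z(K_A,1)$ maps onto $X_0=A^A$, and hence onto $MY$. As an $L$-algebra, it maps onto $X_1=L(A^A)$. Since $Y$ can be arbitrarily large, $\ell_M$ and $j_M$ are injective by Lemma~\ref{lem:family}.

Finally, the operations of $\Id$ are projections, so $(T_L\Id)X$ is generated by the projections as an $L$-algebra. Thus $j_\Id$ is also surjective. It identifies $L$ with $T_L\Id$ and, by naturality, $j_M$ with the map induced by $\Id\to M$.
\end{proof}

The same proof, using the other case of Proposition~\ref{prop:bounded}, gives a result with no Fodor hypothesis. It applies in particular to continuation monads.

\begin{corollary}\label{cor:finitary}
For every consistent $L$, the construction $T_L$ is a functor from finitary monads to $\Mnd$ with $T_L\Id\cong L$. It has natural maps $M\to T_LM\leftarrow L$, which are injective when $M$ is consistent.
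\end{corollary}

\section{Obstructions to functoriality}\label{sec:obstruct}

In this section we show that the Fodor condition is necessary. If $L$ anticipates many stationary sets, we find a monad $M$ with algebras in which all the remaining ordinals are coded. Lemma~\ref{lem:coded}(i) then produces arbitrarily large countably generated algebras for $TM$.

\subsection{A monad from a class of ordinals}

Call $S\subseteq\Omega$ \demph{often stationary} if $S\cap\nu$ is stationary in $\nu$ for arbitrarily large regular uncountable $\nu<\Omega$. Fix such an $S$. Consider the signature with one symbol $F_\delta$ of arity $\delta$ for each nonzero $\delta\in\Omega\setminus S$.

For each infinite cardinal $\kappa$, let $A_\kappa=2^\kappa$, and fix an injection
\[
A_\kappa^{\,\kappa}\times\kappa\to A_\kappa,\qquad (c,\alpha)\mapsto[c,\alpha].
\]
For $b\colon\delta\to A_\kappa$, define
\begin{equation}\label{eq:F}
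F_\delta(b)=\begin{cases}c(\delta)&\text{if $\delta<\kappa$ and $b(\alpha)=[c,\alpha]$ for all $\alpha<\delta$,}\\ b(0)&\text{if $\delta\ge\kappa$ or there is no such $c$.}\end{cases}
\end{equation}
Since $\delta>0$, the function $c$ in the first clause is unique.

\begin{proposition}\label{prop:MS}
The family of algebras $(A_\kappa)_\kappa$ is bounded.
\end{proposition}
\begin{proof}
Let $\nu$ be regular and uncountable, with $S\cap\nu$ stationary. We claim that any $Y_0\subseteq A_\kappa$ of size less than $\nu$ generates a subalgebra of size less than $\nu$. This suffices. Indeed, on such a subalgebra each $F_\delta$ with $\delta\ge\nu$ is given by the second clause of~\eqref{eq:F}, because the first requires $|\delta|$ distinct arguments. Its structure is thus determined by the operations with $\delta<\nu$, which leaves a small set of isomorphism classes.

Suppose that the claim fails. No set of size less than $\nu$ containing $Y_0$ is then a subalgebra. We can therefore choose elements $u_\tau$, for $\tau<\nu$, such that $u_\tau$ lies outside
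\[
Y_\tau=Y_0\cup\{u_\gamma:\gamma<\tau\}
\]
and is the value of an operation at arguments in $Y_\tau$. The first clause of~\eqref{eq:F} must apply, so there are $c_\tau$ and a nonzero $\delta_\tau\notin S$ with
\[
u_\tau=c_\tau(\delta_\tau),\qquad [c_\tau,\alpha]\in Y_\tau\quad\text{for all }\alpha<\delta_\tau.
\]
Since $|Y_\tau|<\nu$, we have $\delta_\tau<\nu$.

For a limit ordinal $\tau$, the element $[c_\tau,0]$ lies in $Y_\gamma$ for some $\gamma<\tau$. By Fodor's lemma, one $\gamma$ works on a stationary subset of $S\cap\nu$. As $|Y_\gamma|<\nu$, there is a stationary $S'\subseteq S\cap\nu$ on which $c_\tau$ has a constant value $c$. The $u_\tau$ are distinct, so $\tau\mapsto\delta_\tau$ is injective on $S'$.

The sets $I_\tau=\{\alpha<\min(\kappa,\nu):[c,\alpha]\in Y_\tau\}$ form a continuous increasing chain of bounded subsets of $\nu$. Hence $I_\tau\subseteq\tau$ for all $\tau$ in some club $C$. For $\tau\in S'\cap C$, every $\alpha<\delta_\tau$ lies in $I_\tau$, so $\delta_\tau\le\tau$. Equality is impossible, since $\tau\in S$ and $\delta_\tau\notin S$. Thus $\delta_\tau<\tau$ on the stationary set $S'\cap C$, and Fodor's lemma contradicts injectivity.
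\end{proof}

Let $M_S$ be the monad given by Lemma~\ref{lem:family} for this family. It comes with monad maps
\[
\varphi_{S,\kappa}\colon M_S\to K_{A_\kappa},
\]
whose images contain the operations $F_\delta$.

\begin{lemma}\label{lem:complement}
Let $Z$ be a $K_{A_\kappa}$-algebra, regarded as an $M_S$-algebra through $\varphi_{S,\kappa}$. The subset $\kappa\setminus S$ of $\kappa$ is $\aleph_0$-coded in $Z$.
\end{lemma}
\begin{proof}
Write $A=A_\kappa$. For $\alpha<\kappa$, define $p_\alpha\in K_A\kappa=A^{A^\kappa}$ by $p_\alpha(c)=[c,\alpha]$. Operations in this free algebra are pointwise, so~\eqref{eq:F} gives
\[
F_\delta\bigl((p_\alpha)_{\alpha<\delta}\bigr)=\eta(\delta)\qquad\text{for all nonzero }\delta\in\kappa\setminus S.
\]
Given $d\colon\kappa\to Z$, apply the homomorphism $d^\sharp\colon K_A\kappa\to Z$ to this equation. We see that $Q=\{d(0)\}$ and the single function $\alpha\mapsto d^\sharp(p_\alpha)$ are as required.
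\end{proof}

\subsection{The characterisation}

\begin{theorem}\label{thm:main}
The following are equivalent for a consistent monad $L$:
\begin{enumerate}[(i)]
\item $L$ is a Fodor monad;
\item $L$ has a conservative covariant transformer;
\item $L$ has a covariant transformer that sends consistent monads to consistent monads.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:exist} shows that (i) implies (ii). A monad with a consistent submonad is consistent, so (ii) implies (iii). Let $T$ be as in (iii), and suppose that $L$ is not a Fodor monad.

Using Lemma~\ref{lem:shift}, choose the following by recursion on $i<\Omega$: a regular uncountable cardinal $\nu_i$ greater than $\sigma_i=\sup_{k<i}\nu_k$, a stationary subset $S_i$ of $\nu_i$ disjoint from $\sigma_i$, and elements $y_\alpha\in L\nu_i$ for $\sigma_i\le\alpha<\nu_i$, such that
\[
\eta(\delta)\in\gen{y_\alpha:\sigma_i\le\alpha<\delta}\qquad\text{for all }\delta\in S_i.
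\]
The intervals $\nu_i\setminus\sigma_i$ partition $\Omega$, and $S=\bigcup_iS_i$ is often stationary. Put $N=T(M_S)$, and let $\kappa$ be one of the $\nu_i$ with $\kappa>|N\omega|$.

The monad $T(K_{A_\kappa})$ is consistent, so it has an algebra $Z$ of size at least $\kappa$. Regard $Z$ as an $N$-algebra through $T\varphi_{S,\kappa}$. By naturality,
\[
T\varphi_{S,\kappa}\circ\ell_{M_S}=\ell_{K_{A_\kappa}}\circ\varphi_{S,\kappa},
\]
so the $M_S$-algebra underlying this $N$-algebra is the restriction of a $K_{A_\kappa}$-algebra. By Lemma~\ref{lem:complement}, $\kappa\setminus S$ is $\aleph_0$-coded in the $N$-algebra $Z$.

Through $j_{M_S}$, the $N$-algebra $Z$ is also an $L$-algebra. Given $d\colon\kappa\to Z$, define $b\colon\kappa\to Z$ by
\[
b(\alpha)=(d\res\nu_i)^\sharp(y_\alpha)\qquad\text{for }\sigma_i\le\alpha<\nu_i\le\kappa.
\]
Then $d(\delta)\in\gen{b(\alpha):\alpha<\delta}$ for all $\delta\in S\cap\kappa$. So $S\cap\kappa$ is $\aleph_0$-coded in the $N$-algebra $Z$ as well, and hence so is $\kappa$. By Lemma~\ref{lem:coded}(i), some countably generated $N$-subalgebra of $Z$ has at least $\kappa$ elements. This contradicts $\kappa>|N\omega|$.
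\end{proof}

If functoriality is required in both arguments, then we can use a monad of the form $M_S$ on each side, and the obstruction is unconditional.

\begin{theorem}\label{thm:bifunctor}
Let $\boxtimes\colon\Mnd\times\Mnd\to\Mnd$ be a functor with monad maps $L\to L\boxtimes M\leftarrow M$, natural in $(L,M)$. Then $K_{2^\kappa}\boxtimes K_{2^\kappa}$ is inconsistent for all sufficiently large $\kappa$.
\end{theorem}
\begin{proof}
Let $S\subseteq\Omega$ consist of the ordinals of cofinality $\omega$, and let $R=\Omega\setminus S$. Both meet every regular $\nu\ge\aleph_2$ in a stationary set. Put $N=M_S\boxtimes M_R$, and let $\kappa>|N\omega|$ be infinite. If $K_{A_\kappa}\boxtimes K_{A_\kappa}$ is consistent, it has an algebra $Z$ of size at least $\kappa$, which is an $N$-algebra through $\varphi_{S,\kappa}\boxtimes\varphi_{R,\kappa}$. By naturality and Lemma~\ref{lem:complement}, both $\kappa\setminus S$ and $\kappa\setminus R$ are $\aleph_0$-coded in this $N$-algebra. Their union is $\kappa$, so Lemma~\ref{lem:coded}(i) gives $\kappa\le|N\omega|$, a contradiction.
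\end{proof}

\begin{remark}
Both proofs apply the given functor only to consistent monads. The conclusions therefore hold also for functors defined only on these.
\end{remark}

\section{The continuation monad}\label{sec:cont}

It remains to decide when continuation monads are Fodor monads. They turn out to be the hardest case: if one nontrivial continuation monad satisfies the condition, then all consistent monads do.

\begin{definition}
Let $S$ be a subset of a regular uncountable cardinal $\nu$. We write $\mathrm W(S)$ for the following statement. For every $F\colon2^{<\nu}\to2$ there is $c\colon\nu\to2$ such that, for every $b\colon\nu\to2$, some $\delta\in S$ satisfies $F(b\res\delta)\ne c(\delta)$. The principle \demph{(W)} says that $\mathrm W(S)$ holds for all stationary subsets $S$ of all sufficiently large regular $\nu<\Omega$.
\end{definition}

Asking for stationarily many such $\delta$ gives the weak diamond principle on $S$ of Devlin and Shelah~\cite{DS}.

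Say that a set $B$ with at least two elements \demph{predicts} $S\subseteq\nu$ if there is a function $y\colon B^\nu\to B^\nu$ such that, for all $\delta\in S$ and $c,c'\in B^\nu$,
\[
y(c)\res\delta=y(c')\res\delta\quad\Longrightarrow\quad c(\delta)=c'(\delta).
\]

\begin{lemma}\label{lem:predict}
Let $\nu$ be regular and uncountable, let $S\subseteq\nu$, and let $B$ and $B'$ have at least two and fewer than $\nu$ elements.
\begin{enumerate}[(i)]
\item If $L$ anticipates $S$ and $B$ is an $L$-algebra, then $B$ predicts $S$.
\item If $B$ predicts $S$, then $K_B$ anticipates $S$.
\item If $B$ predicts $S$, then $B'$ predicts $S\cap C$ for some club $C$.
\item The set $2$ predicts $S$ iff $\mathrm W(S)$ fails.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take $(y_\alpha)$ as in Definition~\ref{def:fodor} and put $y(c)(\alpha)=c^\sharp(y_\alpha)$. For $\delta\in S$, two homomorphisms that agree on all $y_\alpha$ with $\alpha<\delta$ agree on $\eta(\delta)$.

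For (ii), define $y_\alpha\in K_B\nu$ by $y_\alpha(c)=y(c)(\alpha)$. For each $\delta\in S$ there is a function $t\colon B^\delta\to B$ with $t(y(c)\res\delta)=c(\delta)$ for all $c$. This $t$ is an operation of $K_B$, and applying it to $(y_\alpha)_{\alpha<\delta}$ gives $\eta(\delta)$.

For (iii), choose sets $I$ and $J$ of size less than $\nu$, and injections $B'\to B^I\to(B')^J$. The set $B^I$ predicts $S$, by applying $y$ in each coordinate. Composing with the injections gives a function $y'\colon(B')^\nu\to(B')^{J\times\nu}$ such that $y'(c)\res(J\times\delta)$ determines $c(\delta)$ for $\delta\in S$. Reindex $y'(c)$ along a bijection $\pi\colon J\times\nu\to\nu$. The resulting function works for all $\delta\in S$ with $\pi[J\times\delta]\subseteq\delta$, and this inclusion holds on a club.

For (iv), the failure of $\mathrm W(S)$ means that there is $F$ such that every $c$ has some $b$ with $F(b\res\delta)=c(\delta)$ for all $\delta\in S$. Choosing such a $b$ for each $c$ defines $y$. Conversely, given $y$, put $F(y(c)\res\delta)=c(\delta)$ for $\delta\in S$ and extend $F$ arbitrarily.
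\end{proof}

\begin{theorem}\label{thm:cont}
Let $B$ be a set with at least two elements. The following are equivalent:
\begin{enumerate}[(i)]
\item every consistent monad has a conservative covariant transformer;
\item $K_B$ has a conservative covariant transformer;
\item the principle \textup{(W)} holds.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (i) implies (ii). If (W) fails, then parts (iv), (iii) and (ii) of Lemma~\ref{lem:predict} show that $K_B$ anticipates stationary subsets of arbitrarily large regular cardinals. Hence (ii) implies (iii), by Theorem~\ref{thm:main}.

Finally, suppose that a consistent monad $L$ anticipates a stationary subset of a regular uncountable $\nu>|L2|$. Applying parts (i), (iii) and (iv) of the lemma, starting from the algebra $L2$, gives a stationary $S\subseteq\nu$ for which $\mathrm W(S)$ fails. So (W) implies that every consistent monad is a Fodor monad, and Theorem~\ref{thm:main} gives (i).
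\end{proof}

We use two classical results to show that both alternatives occur. Jensen~\cite{Jensen} proved that, in the constructible universe, every stationary subset $S$ of a regular uncountable $\nu$ carries a diamond sequence. This is a family of functions $a_\delta\colon\delta\to2$, for $\delta\in S$, such that every $b\colon\nu\to2$ satisfies $b\res\delta=a_\delta$ for stationarily many $\delta\in S$. Easton~\cite{Easton} proved the following, assuming the generalised continuum hypothesis. If $E$ is a nondecreasing cardinal-valued function on a set of regular cardinals, with $\cf E(\mu)>\mu$, then some cofinality-preserving forcing extension satisfies $2^\mu=E(\mu)$ on that set.

\begin{corollary}\label{cor:independent}
The conditions of Theorem~\ref{thm:cont} hold in the constructible universe. They fail if $2^\mu=2^{\mu^+}$ for arbitrarily large $\mu<\Omega$. They are therefore independent of the theory consisting of \textup{ZFC} and the inaccessibility of $\Omega$, provided that this theory is consistent.
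\end{corollary}
\begin{proof}
Given a diamond sequence on $S$ and a function $F\colon2^{<\nu}\to2$, any $c$ with $c(\delta)=1-F(a_\delta)$ on $S$ witnesses $\mathrm W(S)$. So (W) holds in the constructible universe, where $\Omega$ is still inaccessible.

Suppose that $2^\mu=2^{\mu^+}$ for an infinite $\mu$. There is then a function $y\colon2^{\mu^+}\to2^{\mu^+}$ for which $c\mapsto y(c)\res\mu$ is injective. So $2$ predicts the stationary set $\mu^+\setminus\mu$. If this happens for arbitrarily large $\mu<\Omega$, then (W) fails by Lemma~\ref{lem:predict}(iv).

To obtain a model of the latter hypothesis, apply Easton's theorem over the constructible universe, on the regular cardinals below $\Omega$. Take $E(\mu)=\mu^{++}$ if $\mu=\aleph_{\gamma+1}$ for a limit ordinal $\gamma$, and $E(\mu)=\mu^+$ otherwise. In the extension, $\Omega$ is regular and a strong limit, and $2^\mu=2^{\mu^+}$ for every $\mu$ of the first kind.
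\end{proof}

\end{document}
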